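\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Prop}{Proposition}[subsection]
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\theoremstyle{definition}
\newtheorem{Emp}[Prop]{}
\numberwithin{equation}{section}
\newcommand{\C}[1]{\mathcal{#1}}
\newcommand{\B}[1]{\mathbb{#1}}
\newcommand{\I}{\mathbf I}
\newcommand{\K}{\mathbf K}
\newcommand{\bP}{\mathbf P}
\newcommand{\bB}{\mathbf B}
\newcommand{\g}{\mathfrak g}
\newcommand{\gm}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\dt}{\delta}
\newcommand{\wt}{\widetilde}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Tor}{\operatorname{Tor}}
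\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\head}[1]{\vskip 8truept\noindent{\bf #1}}

\begin{document}

\title[The depth zero Bernstein projector]{An elementary approach to the depth zero Bernstein projector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split simply connected semisimple group over a non-archimedean local field $F$. Bezrukavnikov, Kazhdan and Varshavsky expressed the depth zero Bernstein projector of $G(F)$ through the homology of affine Springer fibers, and deduced that it is stable. We give short local proofs of both results, valid in every residue characteristic. Stability comes from an Euler characteristic computation in a Weyl chamber. The homological formula comes from Harish-Chandra's submersion principle and Hilbert's basis theorem.
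\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

\noindent{\bf The depth zero projector.}
Let $F$ be a non-archimedean local field with residue field $\B{F}_q$ of characteristic $p$, and let $G$ be a split simply connected semisimple group over $F$. Every smooth complex representation of $G(F)$ is a direct sum $V=V^0\oplus V^{>0}$, where all irreducible subquotients of $V^0$ have depth zero and all those of $V^{>0}$ have positive depth \cite{Ber,MP1,MP2}. The projection onto $V^0$ is an element $z^0$ of the Bernstein center, so it is given by an invariant distribution $\nu$ on $G(F)$. The stable center conjecture predicts that $\nu$ is stable.

Let $I^+$ be the pro-unipotent radical of an Iwahori subgroup, and let $\mu$ be the Haar measure on $G(F)$ with $\mu(I^+)=1$. For a parabolic subgroup $Q\subset G$, write $\rk Q$ for the semisimple rank of its Levi quotient. Set $\g:=\Lie G$.

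\begin{Main} \label{T:A}
We have $\nu=\phi\mu$, where $\phi$ is locally integrable on $G(F)$, locally constant on $G^{rss}(F)$, and zero outside the topologically unipotent set. For a topologically unipotent $\gm\in G^{rss}(F)$,
\begin{equation} \label{Eq:A}
\phi(\gm)=\sum_{Q\ni\gm}(-1)^{\rk Q}\,\bigl|\det(1-\Ad\gm,\ \g/\Lie Q)\bigr|^{-1},
\end{equation}
where $Q$ runs over the parabolic $F$-subgroups containing $\gm$. The function $\phi$ is constant on stable conjugacy classes in $G^{rss}(F)$, and the distribution $\nu$ is stable.
\end{Main}

When $F=\B{F}_q((t))$, the affine Weyl group $\wt W$ acts on the $\ell$-adic homology of the affine Springer fiber $\Fl_\gm$.

\begin{Main} \label{T:B}
Let $F=\B{F}_q((t))$, and let $\gm\in G^{rss}(F)$ be topologically unipotent. Then $\bigoplus_iH_i(\Fl_\gm)$ is a finitely generated $\ql[\wt W]$-module, and
\begin{equation} \label{Eq:B}
\phi(\gm)=\sum_{i,j}(-1)^{i+j}\Tr\bigl(\Fr,\Tor_j^{\wt W}(H_i(\Fl_\gm),\sgn)\bigr).
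\end{equation}
\end{Main}

These statements contain the main results of \cite{BKV1}, namely Theorems 4.4.8 and 4.4.9 there. They give formula \eqref{Eq:B} and the stability of $\nu|_{G^{rss}(F)}$ for $F=\B{F}_q((t))$ and $p$ larger than twice the Coxeter number. Here $p$ is arbitrary.

\head{Our approach.}
The projector is a limit of alternating sums over large convex subsets of the building. Such a sum is the Euler integral, over a Weyl chamber, of a function counting fixed points. Smoothing by a test function reduces the chamber to a cube, and each relevant face of the cube retracts to a corner. The $2^{\rk G}$ corners give the terms of \eqref{Eq:A}, which are visibly stable.

For Theorem \ref{T:B} we prove one geometric fact. Far from the origin, a simple reflection maps the homology of the part of $\Fl_\gm$ in one Schubert cell onto that of the part in the next cell. It follows that the homology groups of the truncations of $\Fl_\gm$ form a finitely generated module over a commutative Noetherian ring. Then every individual $\Tor$-group in \eqref{Eq:B} can be computed on one large truncation, where the Lefschetz formula applies.

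\head{Plan of the paper.}
Section 1 is a complete proof of Theorem \ref{T:A}. In Section 2 we deduce Theorem \ref{T:B} from two consequences of the submersion principle. These are proved in Section 3.

\head{Conventions.}
Both theorems are compatible with direct products, so we assume that $G$ is almost simple, of rank $r$. We fix a prime $\ell\neq p$ and an isomorphism $\ql\cong\B{C}$. Homology is the dual of cohomology, and $\Fr$ is the transpose of the geometric Frobenius.

\head{Related works.}
The proof in \cite{BKV1} lifts $z^0$ to a Grothendieck group of sheaves on the loop group. It uses $\infty$-categories and a theorem of Yun \cite{Yun}, which is proved with Hitchin fibrations. The later works \cite{BV1,BoKV} also rely on Yun's theorem; see \cite{Bo} for related finiteness results. We use none of these tools, and we do not construct the lift.

The simplest earlier proof of stability known to us is in \cite{BKV2}, where $\nu$ is identified with the Steinberg character on the topologically unipotent set. Thus Theorem \ref{T:A} is not new. That proof compares an alternating sum for $\nu$ with a character formula of Meyer and Solleveld, which rests on the acyclicity of complexes on the building (see \cite{MS}). The alternating sum in subsection 1.2 is due to \cite{MS,BKV1,BKV2} (see also \cite{BCM}); we include a short proof. Our contribution to Theorem \ref{T:A} is subsection 1.3, which evaluates this sum directly. It can be viewed as a numerical form of the Borel--Serre description of the Steinberg representation \cite{BS}.

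Several other ideas are borrowed. Proposition \ref{P:key} is modeled on the cancellation in \cite[Lemma 4.2.3]{BKV1}, and the complex in \ref{E:complex} is a variant of the one in \cite[5.1]{BKV1}. Rees modules of affine Springer homology appear in \cite{BV2}, where they are taken over a lattice in the centralizer of $\gm$; ours are taken over the lattice in $\wt W$. The submersion principle is due to Harish-Chandra \cite{HC}, with a characteristic-free proof by Prasad \cite[Appendix B]{AD}. The substitution in Lemma \ref{L:hensel} is the one from Tougeron's implicit function theorem.

\section{Stability of the projector}

\subsection{The building}

\begin{Emp} \label{E:not}
{\bf Notation.} We use standard Bruhat--Tits theory \cite{Ti}.

(a) Let $\C{O}\subset F$ be the ring of integers and $t$ a uniformizer. Fix a split model $T\subset B\subset G$ over $\C{O}$, with roots $\Phi$, simple roots $\al_1,\dots,\al_r$ and highest root $\theta$. Let $\C{X}$ be the building, let $\C{A}=X_*(T)\otimes\B{R}$ be the apartment of $T$, and let $o$ be its origin. Let $\C{A}^+$ be the closed dominant cone, and let $C\subset\C{A}^+$ be the alcove adjacent to $o$. Facets are open simplices.

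(b) An affine root $\psi=\beta+m$ defines the subgroup $U_\psi=u_\beta(t^m\C{O})$. The stabilizer $G_x$ of $x\in\C{A}$ is generated by $T(\C{O})$ and the $U_\psi$ with $\psi(x)\geq0$. Its pro-unipotent radical $G_x^+$ is generated by $T(1+t\C{O})$ and the $U_\psi$ with $\psi(x)>0$. Both depend only on the facet of $x$, and are defined on all of $\C{X}$ by conjugation. An element which preserves a facet fixes it pointwise.

(c) Set $I:=G_C$, $I^+:=G_C^+$ and $K:=G(\C{O})$, and let $K_m\subset K$ be the $m$-th congruence subgroup. Then $\C{X}=I\cdot\C{A}$, and $\C{A}^+$ is a strict fundamental domain for $K$.

(d) For $x\in\C{A}$ set $\|x\|:=\max_{\beta\in\Phi}\beta(x)$, and let $\Pi_n:=\{x\in\C{A}:\|x\|\leq n\}$. For $n\geq1$ let $\Sigma_n\subset\C{X}$ be the fixed set of $K_n$. It is convex and $K$-stable, and $\Sigma_n\cap\C{A}=\Pi_n$. Hence
\[
\Sigma_n=I\cdot\Pi_n=K\cdot\{x\in\C{A}^+:\theta(x)\leq n\}.
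\]
The $\Sigma_n$ are finite subcomplexes which exhaust $\C{X}$.

(e) The topologically unipotent set $G_{tu}$ is the union of the conjugates of $I^+$. In a faithful representation it is defined by the condition that the characteristic polynomial is congruent to a power of $X-1$ modulo $t$. So it is open, closed, and preserved by stable conjugacy.
\end{Emp}

\subsection{An alternating sum}
Let $\dt_\si$ be the Haar probability measure on $G_\si^+$. Define measures $E_n$ and functions $\phi_n$ by
\[
E_n=\phi_n\mu:=\sum_{\si\subset\Sigma_n}(-1)^{\dim\si}\dt_\si .
\]

\begin{Lem} \label{L:radial}
For every $y\in\Sigma_n$ we have $E_n*\dt_y=\dt_y$.
\end{Lem}

\begin{proof}
For a facet $\si$ and $x\in\si$, let $\si'$ be the facet containing the points $(1-\epsilon)x+\epsilon y$ for small $\epsilon>0$. Work in an apartment containing $\si$ and $y$. An affine root has the same sign on $\si'$ as on $\si$, unless it vanishes on $\si$, in which case its sign on $\si'$ is its sign at $y$. So $\si'$ does not depend on $x$, and $\si$ is a face of $\si'$. Moreover $G_{\si'}^+=G_\si^+\cdot(G_{\si'}^+\cap G_y^+)$, hence $\dt_{\si'}*\dt_y=\dt_\si*\dt_y$. By convexity, $\si\subset\Sigma_n$ if and only if $\si'\subset\Sigma_n$.

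It remains to show that $\sum_{\si'=\tau}(-1)^{\dim\si}$ is $1$ if $y\in\tau$, and $0$ otherwise. Work in an apartment containing $\tau$ and $y$. The sum is empty unless $y$ is in the affine span of $\tau$, so write $y=\sum y_vv$ in barycentric coordinates. A face $\si$ of $\tau$ satisfies $\si'=\tau$ exactly when its vertices include all $v$ with $y_v\leq0$. These $v$ form a proper subset of the vertices of $\tau$. If this subset is non-empty, the sum is $0$. If it is empty, then $y\in\tau$ and the sum is $1$.
\end{proof}

\begin{Cor} \label{C:limit}
For every $f\in C_c^\infty(G(F))$ we have $\nu(f)=\int f\phi_n\mu$ for all large $n$.
\end{Cor}

\begin{proof}
An irreducible representation has depth zero when it has a non-zero $G_y^+$-fixed vector for some $y$. Taking invariants under a compact group is exact. Therefore every $\dt_\si$ kills $V^{>0}$, while $V^0$ is spanned by its subspaces of $G_y^+$-invariants. By Lemma \ref{L:radial}, every $v\in V$ satisfies $E_nv=z^0v$ for large $n$. Apply this to the function $g\mapsto f(g^{-1})$ in the regular representation, and evaluate at $1$.
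\end{proof}

\subsection{Proof of Theorem \ref{T:A}}

\begin{Emp} \label{E:cone}
{\bf Notation.} (a) Identify $\C{A}^+$ with $\B{R}_{\geq0}^r$ by $x_i=\al_i(x)$. Fix an integer $m\geq1$, and let $\bar x$ be the point with coordinates $\min(x_i,m)$. For $S\subset\{1,\dots,r\}$, let $x_S$ have coordinates $m$ for $i\in S$ and $0$ for $i\notin S$. Let $Q_S\supset B$ be the parabolic subgroup whose Levi has simple roots $\{\al_i\}_{i\notin S}$.

(b) The stabilizer $K[x]\subset K$ of $x\in\C{A}^+$ is generated by $B(\C{O})$ and the groups $u_{-\beta}(t^{\lceil\beta(x)\rceil}\C{O})$ for $\beta>0$. So it grows when the coordinates of $x$ decrease. Since $\min(\beta(x),m)=\min(\beta(\bar x),m)$, we have
\begin{equation} \label{Eq:stab}
K[x]K_m=K[\bar x]K_m,\qquad K[x_S]K_m=Q_S(\C{O})K_m .
\end{equation}

(c) For $\gm\in K$, let $N_\gm(x)$ be the number of fixed points of $\gm$ on the finite set $K\cdot x$. It depends only on the facet of $x$.

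(d) We write $\int\cdot\,d\chi$ for integration against the Euler characteristic with compact supports. An open polytope of dimension $d$ has mass $(-1)^d$, and Fubini's theorem holds for piecewise linear maps \cite[Ch.~4]{vdD}.
\end{Emp}

\begin{Prop} \label{P:euler}
For $f\in C_c^\infty(I^+)$ and all large $n$,
\[
\int f\phi_n\mu=\sum_S(-1)^{r-|S|}\Tr\bigl(f\mu,\ C^\infty(K/Q_S(\C{O}))\bigr).
\]
\end{Prop}

\begin{proof}
{\bf Step 1.} For $\gm\in I^+$ and a facet $\si$, we have
\[
\mu(G_\si^+)^{-1}1_{G_\si^+}(\gm)=\sum_{\tau:\ \si\subset\bar\tau,\ \gm\tau=\tau}(-1)^{r-\dim\tau}.
\]
Indeed, both sides vanish unless $\gm\in G_\si$. In that case the right hand side is the value of the Steinberg character of the finite group $G_\si/G_\si^+$ at a unipotent element. This value is the order $\mu(G_\si^+)^{-1}$ of a Sylow $p$-subgroup at the identity, and is zero at the other unipotent elements \cite[Ch.~6]{Ca}.

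Multiply by $(-1)^{\dim\si}$ and sum over $\si\subset\Sigma_n$. Each $\bar\tau\cap\Sigma_n$ is convex, so it has Euler characteristic $1$ unless it is empty. Therefore
\begin{equation} \label{Eq:phin}
\phi_n(\gm)=\sum_{\gm\tau=\tau,\ \bar\tau\cap\Sigma_n\neq\emptyset}(-1)^{r-\dim\tau}
=(-1)^r\int_{\C{A}^+\cap\{\theta<n+\epsilon\}}N_\gm\,d\chi
\end{equation}
for small $\epsilon>0$. For the second equality, note that a facet of $\C{A}^+$ meets $\{\theta<n+\epsilon\}$ exactly when its closure meets $\{\theta\leq n\}$. The intersection is then an open polytope of the same dimension as the facet.

{\bf Step 2.} Choose $m$ such that $f$ is $K_m$-invariant, and set
\[
N_f(x):=\int f(\gm)N_\gm(x)\,\mu(d\gm)=\Tr(f\mu,\B{C}[K/K[x]])=\Tr(f\mu,\B{C}[K/K[x]K_m]).
\]
By \eqref{Eq:stab}, $N_f(x)=N_f(\bar x)$ and $N_f(x_S)=\Tr(f\mu,C^\infty(K/Q_S(\C{O})))$.

Let $n\geq\theta(m,\dots,m)$, and consider the map $x\mapsto\bar x$ from $\C{A}^+\cap\{\theta<n+\epsilon\}$ onto $[0,m]^r$. It is bijective over $[0,m)^r$. Every other fiber is a closed simplex with one closed face of codimension one removed, so it has $\chi=0$. By \eqref{Eq:phin} and inclusion--exclusion,
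\[
\int f\phi_n\mu=(-1)^r\int_{[0,m)^r}N_f\,d\chi=\sum_S(-1)^{r-|S|}\int_{F_S}N_f\,d\chi,
\]
where $F_S:=\{x\in[0,m]^r: x_i=m\text{ for all }i\in S\}$.

{\bf Step 3.} Move $x\in F_S$ linearly to the corner $x_S$. The coordinates decrease, so the stabilizers grow. We thus get a $K$-equivariant deformation retraction of the finite complex $K\cdot F_S$ onto the finite set $K\cdot x_S$. Passing to the fixed points of $\gm$ gives
\[
\int_{F_S}N_\gm\,d\chi=\chi\bigl((K\cdot F_S)^\gm\bigr)=N_\gm(x_S).
\]
Hence $\int_{F_S}N_f\,d\chi=N_f(x_S)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
For $Q=Q_S$ we have $K/Q(\C{O})=(G/Q)(F)$, and
\[
\Tr\bigl(f\mu,C^\infty(K/Q(\C{O}))\bigr)=\mu(K)\int_K\int_{Q(\C{O})}f(gyg^{-1})\,dy\,dg,
\]
where $dg$ and $dy$ are probability measures. Almost all $y$ are regular semisimple. Over the regular semisimple set, the proper map $K\times^{Q(\C{O})}Q(\C{O})\to K$ is \'etale, with Jacobian $|\det(1-\Ad y,\g/\Lie Q)|$. So this trace is given by an integrable function, which is locally constant on the regular semisimple set. Its value at $\gm$ is the sum of the inverse Jacobians over the conjugates of $Q$ containing $\gm$. (This is the usual formula for an induced character \cite{vD}.)

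Together with Corollary \ref{C:limit} and Proposition \ref{P:euler}, this proves \eqref{Eq:A} on $I^+$, hence on $G_{tu}$ by invariance. Outside $G_{tu}$ all the $\phi_n$ vanish, and so does $\nu$.

A parabolic subgroup contains $\gm\in G^{rss}(F)$ if and only if it contains the torus $T_\gm$ centralizing $\gm$. So the right hand side of \eqref{Eq:A} is a sum over the Galois-stable parabolic sets $\Psi$ of roots of $T_\gm$, with terms
\[
(-1)^{\rk\Psi}\prod_{\beta\notin\Psi}|1-\beta(\gm)|^{-1}.
\]
A stable conjugacy from $\gm$ to $\gm'$ induces an $F$-isomorphism $T_\gm\to T_{\gm'}$ which preserves the roots and sends $\gm$ to $\gm'$. Hence $\phi(\gm)=\phi(\gm')$. By the Weyl integration formula, $\nu$ vanishes on every test function whose regular semisimple stable orbital integrals vanish.
\end{proof}

\section{Homology of truncated affine Springer fibers}

From now on $F=\B{F}_q((t))$ and $k=\overline{\B{F}}_q$. Bold letters denote the group schemes over $k$ attached to compact subgroups of $G(F)$. We fix $\gm$ as in Theorem \ref{T:B}. After a conjugation we may assume that $\gm\in I^+$.

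\subsection{The action on truncations}

\begin{Emp} \label{E:pairs}
{\bf Notation.} (a) The group $\wt W=\Lambda\rtimes W$ acts on $\C{A}$, with $\Lambda$ the lattice of translations. Let $l$ be its length function and $\wt\Delta$ the set of simple affine roots. For $J\subsetneq\wt\Delta$, let $a_J$ be the closed face of $C$ on which the roots in $J$ vanish; it has dimension $r-|J|$. Let $W_J\subset\wt W$ and $\bP_J\supset\I$ be the corresponding subgroups. Set $L_J:=\bP_J/\bP_J^+$ and $n_J:=\dim\I^+/\bP_J^+$.

(b) An {\em ideal} is a finite subset of $\wt W$ which is closed downwards in the Bruhat order. For ideals $Y_0\subset Y$, let $H_i(Y,Y_0)$ be the dual of
\[
H^i_c\Bigl(\Fl_\gm\cap\bigcup_{w\in Y\sm Y_0}\I w\I/\I,\ \ql\Bigr).
\]
This is the relative homology of a pair of projective varieties. So it is covariant in the pair and fits into the usual long exact sequences. We write $H:=\bigoplus_iH_i$ and
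\[
H(Y):=H(Y,\emptyset),\qquad H(w):=H(\{x\leq w\},\{x<w\}).
\]
By definition, $H_i(\Fl_\gm)=\varinjlim_YH_i(Y)$.
\end{Emp}

\begin{Emp} \label{E:springer}
{\bf Springer theory} (see \cite{Lu1,BM} and \cite[\S5]{Lu2}).
Let $\pi_J$ be the Springer resolution of the unipotent variety of $L_J$. The group $W_J$ acts on $\C{S}_J:=R\pi_{J*}\ql$. The invariant summand is the constant sheaf. The $\sgn$-isotypic summand is $\dt[-2n_J](-n_J)$, where $\dt$ is the skyscraper sheaf at $1$.

The projection from $\Fl_\gm$ to the $\gm$-fixed locus in $LG/\bP_J$ is pulled back from the quotient of $\pi_J$ by $L_J$, along the map $g\mapsto g^{-1}\gm g$. Hence $W_J$ acts on $H(Y,Y_0)$ whenever $Y$ and $Y_0$ are right $W_J$-stable. These actions are functorial in the pair, commute with $\Fr$, and are compatible with inclusions $J\subset J'$. Lusztig's action of $\wt W$ on $H_i(\Fl_\gm)$ is the one which they generate. We write all these actions on the right.
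\end{Emp}

\begin{Lem} \label{L:action}
Let $x\in\wt W$, and let $(Y,Y_0)$ and $(Y',Y_0')$ be pairs of ideals with $Yx\subset Y'$ and $Y_0x\subset Y_0'$. There are degree-preserving maps $[x]:H(Y,Y_0)\to H(Y',Y_0')$ with the following properties. The map $[1]$ is the natural one, and $[x]$ followed by $[x']$ is $[xx']$. For $x\in W_J$, the endomorphism $[x]$ attached to a $W_J$-stable pair is the Springer action.
\end{Lem}

\begin{proof}
We omit $Y_0$ from the notation. Set $Y*x:=Y\cdot\{y\leq x\}$. For a simple reflection $s$, the set $Y*s=Y\cup Ys$ is an $s$-stable ideal. Let $s_*$ be the natural map $H(Y)\to H(Y*s)$ followed by the action of $s$. Composing along a reduced word for $x$ gives a map $x_*:H(Y)\to H(Y*x)$, natural in $Y$.

This map does not depend on the word. Indeed, the two sides of a braid relation in $W_J$, $|J|=2$, both give the natural map to $H(YW_J)$ followed by the longest element of $W_J$. Moreover, $s_*s_*$ is the natural map. By induction on $l(x')$, it follows that $x_*$ followed by $x'_*$ is $(xx')_*$ followed by the natural map.

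It remains to check that $Yx\subset Y'$ implies $Y*x\subset Y'$, for then we can define $[x]$ as $x_*$ followed by the natural map. Write $x=sx'$ with $x'<x$ and $s=s_\al$. By induction it is enough to show that $(Y\cup Ys)x'\subset Y'$, that is, $yx'\in Y'$ for $y\in Y$. If $ys<y$, then $yx'=(ys)x\in Yx$. Otherwise the roots $y(\al)$ and $x'^{-1}(\al)$ are both positive, so $yx'<s_{y(\al)}yx'=yx$.
\end{proof}

The next two statements will be proved in Section 3.

\begin{Prop} \label{P:key}
There exists $m_0\geq1$ with the following property. If $w\in\wt W$ and $\al\in\wt\Delta$ are such that the affine root $w(\al)$ is at least $m_0$ at $o$, then $[s_\al]:H(w)\to H(ws_\al)$ is surjective.
\end{Prop}

\begin{Lem} \label{L:point}
We have $\phi_n(\gm)=\phi(\gm)$ for all large $n$.
\end{Lem}

\subsection{Finite generation}

\begin{Emp} \label{E:systems}
{\bf Systems.} (a) For $n\geq1$ and $J\subsetneq\wt\Delta$, set
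\[
Y_{n,J}:=\{w\in\wt W: w(a_J)\subset\Pi_n\}.
\]
This set is finite, contains $1$, and is right $W_J$-stable. It is an ideal. Indeed, let a wall $\{\beta=c\}$ separate $C$ from $wC$, with $\beta>c$ on $wC$, so that $c\geq0$. The reflection in this wall sends $x\in w(a_J)$ to a point of the segment $[x,s_\beta x]$, and $\Pi_n$ is convex and $W$-invariant.

(b) Let $\C{Y}$ be the category whose objects are the $Y_{n,J}$, a morphism $Y\to Y'$ being an element $x\in\wt W$ with $Yx\subset Y'$. A {\em system} is a functor from $\C{Y}$ to finite-dimensional $\ql$-vector spaces. By Lemma \ref{L:action}, $H$ and the $H_i$ are systems. So is the representable functor $P_D$ for each object $D$; the space $P_D(Y)$ has basis $\{x:Dx\subset Y\}$.

(c) Let $R$ be the semigroup algebra of $\{(\la,m)\in\Lambda\times\B{N}:\|\la\|\leq m\}$. By Gordan's lemma it is finitely generated, hence Noetherian. For $\|\la\|\leq m$ we have $Y_{n,J}\la\subset Y_{n+m,J}$. So for every system $M$, the space $M_J:=\bigoplus_{n\geq1}M(Y_{n,J})$ is a graded $R$-module. We call $M$ {\em finite} if all the $M_J$ are finitely generated. Subsystems of finite systems are finite.
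\end{Emp}

\begin{Lem} \label{L:dickson}
Fix $J$, and let $\C{P}$ be the set of pairs $(w,n)$ with $w\in Y_{n,J}$. There is a finite subset $\C{P}_0\subset\C{P}$ such that every element of $\C{P}$ can be written as $(w\la,n+m)$, where
\begin{itemize}
\item[(i)] $(w,n)\in\C{P}_0$, $\la\in\Lambda$, $\|\la\|\leq m$ and $l(w\la)=l(w)+l(\la)$;
\item[(ii)] the map $[\la]:H(w)\to H(w\la)$ is surjective.
\end{itemize}
\end{Lem}

\begin{proof}
Divide $\C{P}$ into finitely many classes according to the image of $w$ in $W$, and to the signs on $wC$ of the affine roots $\psi$ with $|\psi(o)|<m_0$. For $\beta>0$, let $k_\beta(w)$ be the integer part of $\beta$ on $wC$, so that $l(w)=\sum_{\beta>0}|k_\beta(w)|$. Attach to $(w,n)$ the vector of non-negative integers
\[
|k_\beta(w)|\quad(\beta>0),\qquad\bigl\lfloor n-\max\nolimits_{w(a_J)}\beta\bigr\rfloor\quad(\beta\in\Phi).
\]
By Dickson's lemma, a subset of $\B{N}^d$ has finitely many minimal elements. So there is a finite $\C{P}_0$ such that the vector of each $(w',n')\in\C{P}$ dominates the vector of some $(w,n)\in\C{P}_0$ in the same class.

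Write $w'=\la'w=w\la$ with $W$-conjugate $\la,\la'\in\Lambda$. The integers $k_\beta(w)$ and $k_\beta(w')=k_\beta(w)+\beta(\la')$ are both negative or both non-negative. Hence $|k_\beta(w')|=|k_\beta(w)|+|\beta(\la')|$, and so $l(w')=l(w)+l(\la)$. The second group of coordinates gives $\beta(\la')\leq n'-n$ for all $\beta\in\Phi$. This proves (i).

A reduced word for $\la$ gives a minimal gallery from $wC$ to $w'C$. Each of its steps has the form $x\to xs_\al$, where $x(\al)$ is a positive affine root whose wall separates $wC$ from $w'C$. Since the two pairs are in the same class, $x(\al)$ is at least $m_0$ at $o$. Now (ii) follows from Proposition \ref{P:key}.
\end{proof}

\begin{Prop} \label{P:finite}
The systems $P_D$ and $H$ are finite.
\end{Prop}

\begin{proof}
The module $(P_D)_J$ is contained in the module with basis $\C{P}$, which is finitely generated by Lemma \ref{L:dickson}(i).

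For $H$ we filter by length. Set $Y^d_n:=\{w\in Y_{n,J}:l(w)\leq d\}$, and consider
\[
M':=\bigoplus_{n\geq1,\ d\geq0}H(Y_n^d),\qquad
M'':=\bigoplus_{n\geq1,\ d\geq0}H(Y_n^d,Y_n^{d-1})=\bigoplus_{(w,n)\in\C{P}}H(w).
\]
By Lemma \ref{L:action}, both are modules over the semigroup algebra $R'$ of
\[
\{(\la,m,e)\in\Lambda\times\B{N}^2:\|\la\|\leq m,\ l(\la)\leq e\}.
\]
Since $l(\la)=\sum_{\beta>0}|\beta(\la)|$, Gordan's lemma shows that $R'$ is Noetherian.

By Lemma \ref{L:dickson}, $M''$ is generated by the finite-dimensional summands indexed by $\C{P}_0$. Set $v:=(0,0,1)\in R'$. The long exact sequence embeds $M'/vM'$ into $M''$, so $M'/vM'$ is finitely generated. By induction on $d$, lifts of homogeneous generators generate $M'$. Finally, $\bigoplus_nH(Y_{n,J})=M'/(v-1)M'$ is finitely generated over $R'/(v-1)=R$.
\end{proof}

\subsection{Proof of Theorem \ref{T:B}}

\begin{Emp} \label{E:complex}
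{\bf A complex.} Orient the faces $a_J$, and transport these orientations to all facets of $\C{A}$ by $\wt W$. For a system $M$, let $\C{C}_n(M)$ be the chain complex whose term in degree $j$ is the sum of $\sgn$-coinvariants
\[
\bigoplus_{|J|=r-j}M(Y_{n,J})_{W_J,\sgn}.
\]
The differential is induced by the inclusions $Y_{n,J}\subset Y_{n,J\cup\al}$, taken with the sign of $a_{J\cup\al}$ in the boundary of $a_J$. The functor $\C{C}_n$ is exact. The element $u:=(0,1)\in R$ gives maps $\C{C}_n(M)\to\C{C}_{n+1}(M)$.
\end{Emp}

\begin{Prop} \label{P:stabilize}
If $M$ is finite, then $\C{C}_n(M)\to\C{C}_{n+1}(M)$ is a quasi-isomorphism for all large $n$.
\end{Prop}

\begin{proof}
It suffices to show that each graded $\ql[u]$-module $h_j(M):=\bigoplus_nH_j(\C{C}_n(M))$ is finitely generated.

First let $M=P_D$. The condition $Dx\subset Y_{n,J}$ says that $x(a_J)$ lies in $\bigcap_{y\in D}y^{-1}\Pi_n$. The map $x\mapsto\sgn(x)\,x(a_J)$ identifies $\C{C}_n(P_D)$ with the simplicial chain complex of this intersection. The intersection is convex, and is non-empty for large $n$. So the assertion holds for $P_D$.

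For a finite $M$, choose finitely many homogeneous generators of the modules $M_J$. By the Yoneda lemma they define an exact sequence $0\to M_1\to P\to M\to0$, where $P$ is a finite sum of systems $P_D$. The system $M_1$ is finite by Proposition \ref{P:finite}. The exact sequence
\[
h_j(P)\to h_j(M)\to h_{j-1}(M_1)
\]
proves the assertion by induction on $j$, for all finite $M$ at once, starting from $h_{-1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
For each $J$, the ideals $Y_{n,J}$ exhaust $\wt W$. So $\bigoplus_iH_i(\Fl_\gm)$ is the quotient of $\bigoplus_nH(Y_{n,J})$ by $u-1$. By Proposition \ref{P:finite} it is finitely generated over $R/(u-1)=\ql[\Lambda]$, hence over $\ql[\wt W]$.

The simplicial chain complex $C_\bullet(\C{A})$ has terms $\bigoplus_J\ql[\wt W/W_J]$. It is a projective resolution of the trivial $\ql[\wt W]$-module, and
\[
\varinjlim_n\C{C}_n(H_i)=H_i(\Fl_\gm)\otimes_{\ql[\wt W]}(C_\bullet(\C{A})\otimes\sgn).
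\]
Apply Proposition \ref{P:stabilize} to $H=\bigoplus_iH_i$. For all large $n$ and all $i,j$ we get $\Fr$-equivariant isomorphisms
\[
H_j(\C{C}_n(H_i))\cong\Tor_j^{\wt W}(H_i(\Fl_\gm),\sgn).
\]
Thus the right hand side of \eqref{Eq:B} is a finite sum of traces on finite-dimensional spaces, and it equals
\[
\sum_J(-1)^{r-|J|}\sum_i(-1)^i\Tr\bigl(\Fr,H_i(Y_{n,J})_{W_J,\sgn}\bigr).
\]
The $\B{F}_q$-points of the Schubert cells in $LG/\bP_J$ indexed by $Y_{n,J}/W_J$ are the facets $\si$ of type $J$ in $\Sigma_n=I\cdot\Pi_n$. By \ref{E:springer} and the Grothendieck--Lefschetz formula, the inner sum is $q^{n_J}=\mu(G_\si^+)^{-1}$ times the number of such $\si$ with $\gm\in G_\si^+$. So the total is $\phi_n(\gm)$, and we conclude by Lemma \ref{L:point}.
\end{proof}

\section{The submersion principle}

\subsection{Proof of Lemma \ref{L:point}}

\begin{Lem} \label{L:sub}
Over any field, let $\eta\in G$ be regular semisimple, and let $B'$ be a Borel subgroup with Lie algebra $\mathfrak b'$. Then the map
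\[
L:\g\oplus\mathfrak b'\to\g,\qquad(\xi,\xi')\mapsto(1-\Ad\eta^{-1})\xi+\xi'
\]
is surjective. It is the differential of $(h,b)\mapsto\eta^{-1}h^{-1}\eta hb$ at $(1,1)$.
\end{Lem}

\begin{proof}
We may assume that the field is algebraically closed. The image of $1-\Ad\eta^{-1}$ contains all the root spaces of $T_\eta$. Choose a Borel subgroup $B''\supset T_\eta$. The intersection $B'\cap B''$ contains a maximal torus $T'$, and $\Lie B''$ is the sum of $\Lie T'\subset\mathfrak b'$ and of root spaces of $T_\eta$. So the image of $L$ also contains $\Lie T_\eta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:point}]
By Lemma \ref{L:sub}, the map $(\eta,g,b)\mapsto(\eta,g^{-1}\eta gb)$ is a proper submersion from $K^{rss}\times K\times B(\C{O})$ to $K^{rss}\times K$. So the image $\rho_\eta$ of the Haar probability measure of $K\times B(\C{O})$ under $(g,b)\mapsto g^{-1}\eta gb$ depends locally constantly on $\eta$. Since $K[x]\supset B(\C{O})$, we have
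\[
N_\eta(x)=[K:K[x]]\cdot\rho_\eta(K[x])\quad\text{for all }x\in\C{A}^+.
\]
By \eqref{Eq:phin}, there is therefore a compact open neighborhood of $\gm$ on which $\phi$ and all the $\phi_n$ are constant. Apply Corollary \ref{C:limit} to its characteristic function.
\end{proof}

\subsection{Proof of Proposition \ref{P:key}}
For a Borel subgroup $B'\supset T$, let $\bB'_a\subset\K_a$ be the $a$-th congruence subgroup of $B'(k[[t]])$.

\begin{Lem} \label{L:hensel}
There exists $a\geq1$ with the following property. Let $\eta$ be a $\K$-conjugate of $\gm$, let $B'\supset T$ be a Borel subgroup, and let $e\geq2a$. Then the map
\[
\kappa:\K_a/\K_e\times\bB'_a/\bB'_e\to\eta\K_a/\K_e,\qquad(h,b)\mapsto h^{-1}\eta hb
\]
is a trivial fibration over a closed subvariety $\Omega$, with fiber an affine space. Moreover, $\Omega$ is stable under right multiplication by $\K_{2a}$.
\end{Lem}

\begin{proof}
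In this proof $\g$ and $\mathfrak b'$ are taken over $k[[t]]$. For $\eta=g^{-1}\gm g$ with $g$ varying in $G$, the maps $L$ of Lemma \ref{L:sub} form a morphism of free $\C{O}[G]$-modules of finite rank. It becomes surjective after inverting $t$, so its cokernel is killed by some $t^{a-1}$. We take one $a$ for all the finitely many $B'$. Then for each $\eta$ there is a linear map $L':\g\to\g\oplus\mathfrak b'$ with $LL'=t^{a-1}$.

Coordinates on the big cell identify $\K_a$ with $t^a\g$, the subgroup $\bB'_a$ with $t^a\mathfrak b'$, and congruence modulo $\K_m$ with congruence modulo $t^m$. In these coordinates $\eta^{-1}\kappa$ has an integral Taylor series with linear term $L$. So it has the form
\[
t^ax\mapsto t^a\bigl(Lx+t^aA(x)\bigr)=t^aL\bigl(x+tL'A(x)\bigr),
\]
where $A$ is a power series whose coefficients are integral and tend to zero. The map $x\mapsto x+tL'A(x)$ is unitriangular in the $t$-adic coefficients of $x$. It is therefore an automorphism of the affine space $(\g\oplus\mathfrak b')/t^{e-a}$ over $k$. After this change of variables, $\eta^{-1}\kappa$ becomes the $k$-linear map $t^aL$, whose image contains $t^{2a}\g/t^e\g$.
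\end{proof}

\begin{proof}[Proof of Proposition \ref{P:key}]
Take $m_0:=2a$. Write $s=s_\al$ and $\bP=\bP_{\{\al\}}$. Since $w(\al)>0$, we have $w<ws$.

{\bf Step 1.} Let $\wt H$ be the homology of the $s$-stable pair
\[
(\{x\leq w\}*s,\ \{x<w\}*s),
\]
whose difference is $\{w,ws\}$. Let $\wt H^\pm$ be the eigenspaces of $s$. The map $[s]$ is the composition
\[
H(w)\overset{\iota}{\longrightarrow}\wt H\overset{s}{\longrightarrow}\wt H\longrightarrow H(ws),
\]
in which the first and last arrows belong to a long exact sequence. It suffices to show that both components $\iota^\pm:H(w)\to\wt H^\pm$ are isomorphisms. Indeed, $\iota$ is then injective, so $\wt H/\iota H(w)\cong H(ws)$. Also $\wt H$ is spanned by $\iota H(w)$ and its image under $s$.

{\bf Step 2.} Set $\I_w:=\I^+\cap w\I^+w^{-1}$ and $\I'_w:=\I^+\cap w\bP^+w^{-1}$. Conjugation by $w^{-1}$ identifies $\I_w/\I'_w$ with $U:=\I^+/\bP^+\cong\B{A}^1$. The one-dimensional root subgroup of $w(\al)$ lies in $\I_w\cap\K_{2a}$ and maps isomorphically onto $U$. Choose $e\geq2a$ with $\K_e\subset\I'_w$, and set
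\[
Z:=\{g\in\I^+/\K_e: g^{-1}\gm g\in\I_w\}.
\]
Let $c:Z\to U$ send $g$ to the class of $g^{-1}\gm g$.

Since $w(\al)>0$, we have $\I^+\cap w\bP w^{-1}=\I_w$. Since also $\gm\in\I^+$, the $\gm$-fixed loci in the cells $\I w\I/\I$ and $\I w\bP/\bP$ are both equal to $Z/\I_w$. The map $Z\to Z/\I_w$ is a torsor under a connected unipotent group, so pulling back along it only shifts and twists cohomology with compact supports. Up to this shift and twist, $\iota$ is dual to the map induced on $H_c^*(Z,-)$ by $c^*\zeta$, where
\[
\zeta:\C{S}_{\{\al\}}|_U=\ql\oplus\dt[-2](-1)\longrightarrow\ql
\]
is restriction to the section $U\times\{\I/\bP^+\}$ of the Springer resolution over $U$. On the first summand $\zeta$ is the identity, so $\iota^+$ is an isomorphism.

Let $\zeta^-$ be the second component. By adjunction, the inclusion of $\dt[-2](-1)$ into $\C{S}_{\{\al\}}$ is a non-zero multiple of the class, with supports, of the exceptional curve $\B{P}^1$ in the Springer resolution. This curve meets our section transversally at one point. So $\zeta^-$ is a non-zero multiple of the Gysin map of a point in $\B{A}^1$, and $R\Gamma_c(U,\zeta^-)$ is an isomorphism.

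{\bf Step 3.} It remains to show that $R\Gamma_c(Z,c^*\zeta^-)$ is an isomorphism. By base change, it is enough to check this on the fibers of $Z\to\I^+/\K_a$. The fiber over $g\K_a$ is
\[
Z_\eta=\{h\in\K_a/\K_e:h^{-1}\eta h\in\I_w\},\qquad\eta:=g^{-1}\gm g.
\]
Choose a point $x$ in the interior of $w(a_{\{\al\}})$, and a Borel subgroup $B'\supset T$ whose roots are non-negative at $x$. Then $\bB'_a\subset\I'_w$. Therefore $Z_\eta\times\bB'_a/\bB'_e$ is the preimage of $\I_w/\K_e$ under $\kappa$, and on this product $c$ is the composition of $\kappa$ with $\I_w/\K_e\to U$.

By Lemma \ref{L:hensel}, this preimage is the product of $\Omega\cap(\I_w/\K_e)$ with an affine space. The intersection is stable under the root subgroup of $w(\al)$, so it is isomorphic over $U$ to $(\Omega\cap(\I'_w/\K_e))\times U$. Thus, after multiplying $Z_\eta$ by an affine space, the map $c$ becomes a projection $Z'\times U\to U$. The assertion now follows from the K\"unneth formula and Step 2.
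\end{proof}

\end{document}
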